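\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Athm}{Theorem}
\renewcommand{\theAthm}{A.\arabic{Athm}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sumf}{\sideset{}{^\flat}\sum}

\begin{document}
\title[Greenberg's conjecture for almost all twists]{Greenberg's conjecture for almost all quadratic twists of a family of Hilbert modular forms}
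\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greenberg conjectured that the generic central order of vanishing in a self-dual Hida family is $0$ or $1$, according to the root number. For an arbitrary Hida family over an arbitrary totally real field, we show that almost every quadratic twist of the family has a member that vanishes to exactly this order. There is no hypothesis on the level, the residual representation or the decomposition of $p$. We save a power of the logarithm that grows with the degree of the field, and over every field other than $\QQ$ the result covers almost all twists of prime conductor. The proof averages over the members of the family and uses a quadratic large sieve over totally real fields with no $\varepsilon$-loss. Consequences for the ranks of big Selmer groups are given in the last section.
\end{abstract}
\maketitle

\section{Introduction}
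The big Heegner points of Howard \cite{howard} and Fouquet \cite{fouquet}, and the Kolyvagin system that B\"uy\"ukboduk \cite{kbb} derives from Howard's points, bound the Selmer group of a Hida family along the anticyclotomic tower. To determine its rank over the base field one needs a non-vanishing statement at the trivial character. This is the subject of a conjecture of Greenberg \cite{gr94}, which we study here for the quadratic twists of a given family.

Let $F$ be a totally real field of degree $d$, let $p$ be an odd prime and let $g$ be the number of primes of $F$ above $p$. Let $\mathbb{F}$ be a nearly ordinary Hida family of Hilbert cusp forms with trivial central character. Write $\RR$ for its Hecke algebra, which is finite over an Iwasawa algebra in $d$ variables, and $\TT$ for its self-dual Galois representation. When $F=\QQ$, this is the critical twist $\TT$ of \cite{howard,kbb}. The \emph{members} of $\mathbb{F}$ are its non-exceptional classical specializations, in the precise sense of \S\ref{sec:family}.

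For a quadratic Hecke character $\chi$ of $F$, the twists $\pi\otimes\chi$ of the members $\pi$ have a common root number $(-1)^{r(\chi)}$, with $r(\chi)\in\{0,1\}$. Greenberg's conjecture for $\mathbb{F}\otimes\chi$ predicts that their central order of vanishing is generically $r(\chi)$. We consider it in the following form.

\medskip
(\textbf{Gr}$_\chi$) There is a member $\pi$ of $\mathbb{F}$ with $\textup{ord}_{s=1/2}L(s,\pi\otimes\chi)=r(\chi)$.
\medskip

Over $\QQ$, one such member (of weight two if $r(\chi)=1$) forces the same order at all but finitely many members of weight two. This follows from the Mazur--Kitagawa $p$-adic $L$-function and from a theorem of Howard \cite{howardcentral}. The difficulty is to find one.

\begin{Athm}[See \S\ref{sec:greenberg}]\label{A1}
Let $r\in\{0,1\}$ and $\varepsilon>0$. Consider the quadratic characters $\chi$ with $r(\chi)=r$ whose conductor has norm at most $X$.
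\begin{itemize}
\item[(i)] The number of $\chi$ for which {\upshape(\textbf{Gr}$_\chi$)} fails is
$$\ll_{\mathbb{F},\varepsilon} X(\log X)^{-(d+g-1+2r)+\varepsilon}.$$
\item[(ii)] Fix a weight $k$ with even entries at least $2$. The number of $\chi$ for which no member of weight $k$ satisfies {\upshape(\textbf{Gr}$_\chi$)} is $\ll_{\mathbb{F},k,\varepsilon} X(\log X)^{-(g-1+2r)+\varepsilon}$.
\end{itemize}
\end{Athm}

There are $\gg X$ quadratic characters of conductor norm at most $X$, and $\gg X/\log X$ of them have prime conductor. So (\textbf{Gr}$_\chi$) holds for $100\%$ of all $\chi$, and if $F\neq\QQ$ it holds for $100\%$ of those of prime conductor. In sign $-1$ the member may be taken of parallel weight two.

The next hypothesis ensures that the members of parallel weight two occur on a Shimura curve.

\medskip
(\textbf{H.Sh}) Either $d$ is odd, or there is a finite place $v\nmid p$ at which all members of $\mathbb{F}$ are square-integrable.

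\begin{Athm}[See \S\ref{sec:greenberg}]\label{A2}
Assume {\upshape\textbf{H.Sh}}. Among the characters of Theorem~\ref{A1}, Nekov\'a\v{r}'s extended Selmer group satisfies
$$\textup{rank}_{\RR}\,\tilde H^1_f(F,\TT\otimes\chi)=r$$
with $O\big(X(\log X)^{-(g-1+2r)+\varepsilon}\big)$ exceptions. If $F=\QQ$ and $r=0$, there are $O\big(X(\log X)^{-1+\varepsilon}\big)$ exceptions.
\end{Athm}

Both results follow from a statement about arbitrary sets of forms. In it, $Q(\pi)$ is the square root of the analytic conductor of $\pi$, and $\XX$ is the set of quadratic characters of conductor about $X$ with prescribed components at a finite set $S$ of places (see \S\ref{subsec:notation}).

\begin{Athm}[See \S\ref{sec:average}]\label{A3}
There is $\delta>0$ with the following property. Let $Q=X^\delta$ and $r\in\{0,1\}$. Let $\FF$ be a non-empty set of Hilbert newforms $\pi$ of even weights and trivial central character, unramified outside $S$, with $Q(\pi)\le Q$. Suppose that $\pi\otimes\chi$ has root number $(-1)^r$ for all $\pi\in\FF$ and $\chi\in\XX$. Then for all $A,\varepsilon>0$,
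$$\#\{\chi\in\XX: L^{(r)}(\tfrac12,\pi\otimes\chi)=0\ \text{ for all }\pi\in\FF\}\ll_{F,S,A,\varepsilon} X\Big(\frac{Q}{\#\FF}(\log X)^{\varepsilon-2r}+(\log X)^{-A}\Big).$$
\end{Athm}

We have no trace formula for the members of a single Hida family, so the proof uses only that they are distinct. A central value is a sum of length $XQ$. Averaging over $\FF$ divides the mean square of its coefficients by $\#\FF$, while the large sieve over $\chi$ costs a factor $Q$. A Hida family has $\gg Q(\log Q)^{d+g-1}$ members with $Q(\pi)\le Q$, once the weight and the level at $p$ vary together. The gain is therefore only a power of the logarithm, and it would be wiped out by the factor $X^\varepsilon$ in the quadratic large sieve of Heath-Brown \cite{hb} and Goldmakher--Louvel \cite{gl}. We remove this factor in the ranges we need in \S\ref{sec:sieve}.

For families with complex multiplication over $\QQ$, generic non-vanishing goes back to Greenberg \cite{gr83} and Rohrlich \cite{rohrlich}. See Disegni \cite{disegni} and Pollack--Serban \cite{ps} for further particular families. For a general family, the theorem of Friedberg--Hoffstein \cite{fh} gives (\textbf{Gr}$_\chi$) for infinitely many $\chi$. For a family through an elliptic curve over $\QQ$, a density one statement follows from Goldfeld's conjecture, recently approached by $2$-adic methods in \cite{smith,bt} and announced in \cite{openai}. Our method is unrelated to these. Over $\QQ$, the $\varepsilon$-loss in the large sieve was removed by Li \cite{li} for the coefficients of a fixed modular form, and in \cite{dyadic} for arbitrary coefficients on dyadic ranges. In \S\ref{sec:orth} we follow the high moment argument of Duke--Kowalski \cite{dk}, and in \S\ref{sec:average} we truncate Euler products in the manner of Radziwi\l\l--Soundararajan \cite{rs}.

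We do not prove (\textbf{Gr}$_\chi$) for any prescribed $\chi$, and we say nothing about $p$-adic heights. Theorem~\ref{A2} is empty when $r=0$, $g=1$ and $F\neq\QQ$, because the member that we find then need not have weight two.

\subsection{Notation and Hypotheses}\label{subsec:notation}
Fix a finite set $S$ of places of $F$ that contains those above $2\infty$ and is so large that the ring of $S$-integers is principal. Implied constants may depend on $F$ and $S$. We write $|\nn|$ for the norm of an ideal, $\tau(\nn)$ for its number of divisors and $\Omega(\nn)$ for its number of prime factors with multiplicity. The letter $\qq$ denotes a prime ideal, of norm $q$. The symbol $\sum^\flat$ restricts a sum to square-free ideals prime to $S$.

For a quadratic character $\chi$, let $\dd_\chi$ be the part of its conductor prime to $S$. The \emph{type} of $\chi$ is $(\chi_v)_{v\in S}$. There are finitely many types. We fix one, and let $\XX$ be the set of $\chi$ of this type with $X\le|\dd_\chi|<2X$. We regard $\chi$ as a completely multiplicative function on ideals, with the convention that $\chi(\qq)=1$ for $\qq\in S$.

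Each square-free $\fg$ prime to $S$ equals $\dd_\chi$ for a character $\chi=\chi_\fg$ of the Fisher--Friedberg family \cite[\S2]{gl}. Any other such character differs from $\chi_\fg$ by one of the finitely many quadratic characters unramified outside $S$. Thus $\#\XX\ll X$, and \cite[Theorem 1.1]{gl} gives
\begin{equation}\label{eq:GL}
\sum_{|\dd_\chi|\le X}\Big|\sumf_{|\uu|\le N}a(\uu)\chi(\uu)\Big|^2\ll_\varepsilon (XN)^\varepsilon(X+N)\sum|a(\uu)|^2,
\end{equation}
together with the dual inequality.

A \emph{newform} is a cuspidal automorphic representation $\pi$ of $\textup{PGL}_2(\mathbb{A}_F)$ that is a discrete series of even weight $k_\sigma\ge2$ at each real place $\sigma$. It is tempered at all places \cite{blasius}. If $\mathfrak{c}_\pi$ is its conductor, we put $Q(\pi)=|\mathfrak{c}_\pi|^{1/2}\prod_\sigma k_\sigma$. If $\pi$ is unramified outside $S$, the local root number of $\pi\otimes\chi$ at $v\notin S$ is $\chi_v(-1)$. Hence its global root number depends only on $\pi$ and the type of $\chi$.

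\section{The members of a Hida family}\label{sec:family}
Fix an isomorphism $\overline{\QQ}_p\cong\mathbb{C}$. Write $(\oo_F\otimes\ZZ_p)^\times=\Delta\times\Gamma$ with $\Delta$ finite and $\Gamma\cong\ZZ_p^d$, and put $\Lambda=\ZZ_p[[\Gamma]]$. The ring $\RR$ is an irreducible component of Hida's nearly ordinary cuspidal Hecke algebra, of fixed tame level and trivial central character. It is a domain that is a finite extension of $\Lambda$. It carries a character $\kappa:\Delta\times\Gamma\to\RR^\times$ that is tautological on $\Gamma$.

A homomorphism $x:\RR\to\overline{\QQ}_p$ is \emph{arithmetic} if
$$x(\kappa(u))=\psi(u)\prod_\sigma\sigma(u)^{k_\sigma/2-1}$$
with even $k_\sigma\ge2$ and $\psi=\prod_{v\mid p}\psi_v$ of finite order. By Hida's control theorem \cite{hida}, such a point gives a newform $\pi_x$ of weight $k$ whose conductor away from $p$ divides the tame level. For $v\mid p$, its component at $v$ is a constituent of $\textup{Ind}(\mu_v,\mu_v^{-1})$, where $\mu_v$ agrees with $\psi_v$ on units. We call $\pi_x$ a \emph{member} of $\mathbb{F}$ if $\psi_v^2\ne1$ for every $v\mid p$. In that case, if $\psi_v$ has conductor $\mathfrak{p}_v^{n_v}$, then $\pi_{x,v}$ is a principal series of conductor $\mathfrak{p}_v^{2n_v}$.

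The constancy of the root number of $\pi_x\otimes\chi$ over the members is standard. At $v\nmid p\infty$ see \cite{nekIII,disegnillc}. The places above $p\infty$ contribute $(-1)^d\kappa(-1)\prod_{v\mid p}\chi_v(-1)$.

\begin{lemma}\label{lem:count}
For large $Q$, the family $\mathbb{F}$ has $\gg Q(\log Q)^{d+g-1}$ distinct members with $Q(\pi)\le Q$. For a fixed weight $k$, it has $\gg_k Q(\log Q)^{g-1}$ such members of weight $k$.
\end{lemma}
\begin{proof}
Given $k$, the character $\kappa|_\Delta$ prescribes $\psi|_\Delta$. Since $\RR$ is finite over $\Lambda$, every $\psi$ with this restriction comes from an arithmetic point. For a tuple $(n_v)$ of large integers, put $Q_1=\prod|\mathfrak{p}_v|^{n_v}$. There are $\gg Q_1$ such characters $\psi$ of conductor exactly $\prod\mathfrak{p}_v^{n_v}$. They give members with $Q(\pi)\ll Q_1\prod k_\sigma$. A member determines $k$, and each $\psi_v$ up to inversion.

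There are $\gg(\log Q)^g$ tuples with $Q_1\le Q^{1/2}$. For each, there are $\gg(Q/Q_1)(\log Q)^{d-1}$ weights with $\prod k_\sigma\le cQ/Q_1$, where $c>0$ is a small constant. This proves the first bound. For the second, choose $g-1$ of the exponents in $\gg(\log Q)^{g-1}$ ways, and take the last one as large as possible, so that $Q_1\gg Q$.
\end{proof}

\section{Controlling the loss in the quadratic large sieve}\label{sec:sieve}
\begin{thm}\label{thm:sieve}
Let $\eta>0$. If $1\le N\le X^{1-\eta}$ or $N\ge X^{1+\eta}$, then
$$\sum_{\chi\in\XX}\Big|\sumf_{N\le|\uu|<eN}a(\uu)\chi(\uu)\Big|^2\ll_\eta(X+N)\sum|a(\uu)|^2.$$
\end{thm}

The functional equation relates the lengths $N$ and $X^2/N$. We will see that, once squares are divided out, the two lengths appear on the same side of the identity with the same sign. Positivity then bounds both.

Let $L$ be a large integer, to be chosen in terms of $F$. After cutting $\XX$ into $L^2$ pieces and adjusting $X$, we may assume in this section that
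$$|\dd_\chi|=Xe^{\theta_\chi},\qquad 0\le\theta_\chi\le L^{-2}.$$
Matrices are indexed by $\XX\times\XX$. We write $\|\cdot\|$ for the operator norm and $\preceq$ for the positive semi-definite order.

\subsection{A Dirichlet series with positive coefficients}
For $\chi,\chi'\in\XX$ put $\fg=(\dd_\chi,\dd_{\chi'})$. The Hecke character $\psi=\chi\chi'$ is trivial at all places of $S$ and has conductor $\dd_\chi\dd_{\chi'}\fg^{-2}$. With the correction factor familiar from \cite{zagier}, set
$$\mathcal{L}_{\chi,\chi'}(w)=L(w,\psi)\prod_{\qq\mid\fg}\big(1-\psi(\qq)q^{-w}+q^{1-2w}\big).$$
Quadratic characters have root number $1$, so
\begin{equation}\label{eq:FE}
\mathcal{L}_{\chi,\chi'}(w)=\gamma(w)\,|\dd_\chi\dd_{\chi'}|^{1/2-w}\mathcal{L}_{\chi,\chi'}(1-w),\qquad \gamma(w)=\frac{\zeta_F(w)}{\zeta_F(1-w)}.
\end{equation}
The matrix $\mathcal{L}(w)$ is holomorphic except for a simple pole at $w=1$. Its residue there is that of $\zeta_F$ times the identity. Define matrices $P_\mm$ by
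$$\mathcal{L}(w)=Z(w)\sum_\mm P_\mm|\mm|^{-w},\qquad Z(w)=\frac{\zeta_F(2w)}{\zeta_F(2w+1)}.$$

\begin{lemma}\label{lem:P}
\begin{itemize}
\item[(i)] Each $P_\mm$ is positive semi-definite, and $P_\uu=(\chi(\uu)\chi'(\uu))$ for square-free $\uu$.
\item[(ii)] For fixed $c$ we have $\big\|\sum_{|\mm|\le cX}P_\mm\big\|\ll_{c,\varepsilon}X^{1+\varepsilon}$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $\qq$. Let $\chi^*(\qq)=\pm1$ be the value of $\chi$ on a fixed uniformizer if $\qq\notin S$, and $1$ otherwise. Put $\psi^*=\chi^*(\qq)\chi'^*(\qq)$. Let $E_0$ (resp.\ $E_1$) be the indicator of the condition that $\qq$ divides neither (resp.\ both) of $\dd_\chi,\dd_{\chi'}$. Checking the three cases, the Euler factor of $\mathcal{L}/Z$ is, with $T=q^{-w}$,
$$1+\frac{\psi^*E_0T+(E_0+qE_1-1+q^{-1})T^2+q\psi^*E_1T^3}{1-T^2/q}.$$
According to whether $\qq$ divides $\dd_\chi$ and $\dd_{\chi'}$, the coefficient of $T^2$ in the numerator is an entry of
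$$\begin{pmatrix}q^{-1}&q^{-1}-1\\ q^{-1}-1&q-1+q^{-1}\end{pmatrix}.$$
This matrix has determinant $q^{-1}$. It is therefore positive definite, and at most twice its diagonal part. It follows that $P_\qq=\psi^*E_0$ and
\begin{equation}\label{eq:local}
0\preceq P_{\qq^j}\preceq 2(\psi^*)^jq^{-\lfloor j/2\rfloor}(E_0+q^2E_1)\qquad(j\ge2).
\end{equation}
Each $P_\mm$ is an entrywise product of these matrices, so Schur's product theorem gives (i).

For (ii), write $\mm=\uu\vv$ with $\uu$ square-free, $\vv$ square-full and $(\uu,\vv)=1$. Let $\vv^*$ be the largest divisor of $\vv$ whose square divides $\vv$. By \eqref{eq:local}, for any vector $\beta$,
$$\langle P_\mm\beta,\beta\rangle\le\frac{\tau(\vv)}{|\vv^*|}\sum_{\fg\mid\vv^*}|\fg|^2\Big|\sum_{(\dd_\chi,\vv)=\fg}\beta_\chi\chi^*(\vv)\chi(\uu)\Big|^2.$$
In the inner sum we may replace $\chi(\uu)$ by $(\chi\chi_\fg)(\uu)$. Both $|\dd_{\chi\chi_\fg}|$ and $|\uu|$ are $\ll X/|\fg|$. Summing over $\uu$ by the dual of \eqref{eq:GL}, and then over $\vv$, we obtain the bound
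$$X^{1+\varepsilon}\sum_\chi|\beta_\chi|^2\sum_{\fg\mid\dd_\chi}\ \sum_{|\vv|\le cX,\ \fg\mid\vv^*}\frac{|\fg|}{|\vv^*|}\ll X^{1+2\varepsilon}\sum_\chi|\beta_\chi|^2.$$
Here we used that each $\vv^*$ arises from at most $\tau(\vv^*)$ ideals $\vv$.
\end{proof}

\subsection{The summation formula}
Put $\Phi(w)=(2w-1)e^{w^2}$ and
\begin{align*}
W_1(v)&=\frac1{2\pi i}\int_{(2)}Z(w)\Phi(w)e^{-vw}\,dw,\\
W_2(v)&=\frac{-1}{2\pi i}\int_{(2)}Z(w)\gamma(1-w)\Phi(1-w)e^{-vw}\,dw.
\end{align*}
Both integrands are holomorphic near $\re w\ge0$. Indeed, $\Phi$ cancels the pole of $Z$ at $1/2$. The only pole of $\gamma(1-w)$ in this region is at $w=0$. It has order $d$, and $Z$ has a zero of order $d$ there. The function $1/\zeta_F$ and its derivatives grow at most polynomially on the line $\re s=1$. For $v\le0$ we may therefore move to $\re w=0$ and integrate by parts. With $v_+=\max(v,0)$, this gives
\begin{equation}\label{eq:decay}
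W_j(v+i\vartheta)\ll(1+|v|)^{-4}e^{-v_+}\qquad(v\in\mathbb{R},\ |\vartheta|\le1).
\end{equation}
The $W_j$ are real on $\mathbb{R}$, and
\begin{equation}\label{eq:signs}
a_1:=\int e^vW_1(v)\,dv>0,\qquad a_2:=\int W_2(v)\,dv>0.
\end{equation}
To see this, note that $a_1=Z(1)\Phi(1)$, and that $a_2$ is the non-zero value of $-Z(w)\gamma(1-w)\Phi(1-w)$ at $w=0$. For small $w>0$ we have $\gamma(1-w)>0$ and $\zeta_F(2w)<0$.

Let $\nu$ be the matrix-valued measure on $\mathbb{R}$ that places mass $X^{-1}P_\mm$ at $\log(|\mm|/X)$ for each $\mm$. In the integral
$$\frac1{2\pi i}\int_{(2)}\mathcal{L}_{\chi,\chi'}(w)\Phi(w)(Xe^t)^{w-1}dw,$$
move the contour to $\re w=-1$ and apply \eqref{eq:FE}. With $\theta=\theta_\chi+\theta_{\chi'}$ and a constant $c_0$ depending on $F$, we find
\begin{equation}\label{eq:sum}
\int e^{-t}W_1(u-t)\,d\nu_{\chi,\chi'}(u)+\int e^{-\theta/2}W_2(u+t-\theta)\,d\nu_{\chi,\chi'}(u)=c_0\mathbf{1}_{\chi=\chi'}.
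\end{equation}

\subsection{Proof of Theorem~\ref{thm:sieve}}
Until $L$ is fixed, implied constants depend only on $F$. For $m\in\ZZ$ put $\nu_m=\nu([m,m+1))$, and set
$$Y=1+\max_{|m|<L}\|\nu_m\|,\qquad U(u)=1+Ye^{-|u|/L},\qquad \mathcal{B}=\sup_m\frac{\|\nu_m\|}{e^{m_+}U(m)}.$$
The entries of $P_\mm$ are bounded in terms of $X$ alone, so $\mathcal{B}$ is finite. We will show that it is bounded.

The function $e^{u_+}U(u)$ is increasing, with logarithmic derivative at most $1$. Put $\omega(v)=(1+|v|)^{-2}e^{-v_+}$. By the positivity of $\nu$, any real function $h$ with $|h(u)|\le\omega(u-t)$ satisfies
\begin{equation}\label{eq:major}
\Big\|\int h\,d\nu\Big\|\ll\mathcal{B}\sum_m\omega(m-t)e^{m_+}U(m)\ll\mathcal{B}\,e^{t_+}U(t).
\end{equation}

Expand $e^{-\theta/2}W_2(v-\theta)$ in powers of $\theta$. By \eqref{eq:decay} and Cauchy's estimate, all coefficients are $O(\omega(v))$, uniformly. Multiplying the entries of a matrix by $\theta_\chi+\theta_{\chi'}$ multiplies its norm by at most $2L^{-2}$. So \eqref{eq:sum} and \eqref{eq:major} give, for $t\ge0$,
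\begin{equation}\label{eq:approx}
\Big\|\int\big(e^{-t}W_1(u-t)+W_2(u+t)\big)\,d\nu(u)\Big\|\ll1+L^{-2}\mathcal{B}\,U(t).
\end{equation}

Let $n\ge L$ be an integer. We integrate this against $\varphi(t)=\max(0,1-|t-n|/L)$, on whose support $U(t)\le eU(n)$. The result is
\begin{equation}\label{eq:K}
\Big\|\int(K_1+K_2)\,d\nu\Big\|\ll L+L^{-1}\mathcal{B}\,U(n),
\end{equation}
where
$$K_1(u)=e^{-u}\int\varphi(u-v)e^vW_1(v)\,dv,\qquad K_2(u)=\int\varphi(v-u)W_2(v)\,dv.$$
Since $\varphi$ has Lipschitz constant $1/L$,
$$e^uK_1(u)=a_1\varphi(u)+O(1/L),\qquad K_2(u)=a_2\varphi(-u)+O(1/L).$$
By \eqref{eq:signs}, $K_1(u)$ and $K_2(-u)$ are positive on the support of $\varphi$, except within $O(1)$ of its endpoints. Outside the support we use \eqref{eq:decay} and the bound $\varphi(t)\le|t-t_0|/L$, where $t_0$ is the nearer endpoint. For large $L$ we obtain constants $c,C>0$, independent of $L$, such that for all $u$
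\begin{multline*}
K_1(u)+K_2(u)\ge c\big(e^{-n}\mathbf{1}_{[n,n+1)}(u)+\mathbf{1}_{[-n,-n+1)}(u)\big)\\
-\frac CL\sum_{t_0=n\pm L}\big(e^{-t_0}\omega(u-t_0)+\omega(u+t_0)\big).
\end{multline*}
Combining this with \eqref{eq:major}, \eqref{eq:K} and the positivity of $\nu$ gives
$$e^{-n}\|\nu_n\|+\|\nu_{-n}\|\ll L+L^{-1}\mathcal{B}\,U(n).$$
For $|m|<L$ we have $\|\nu_m\|\le Y\le eU(m)$. Hence $\mathcal{B}\ll L+\mathcal{B}/L$. Fixing $L$ large enough, we conclude that $\mathcal{B}\ll1$.

Lemma~\ref{lem:P}(ii) gives $Y\ll_\eta X^{\eta/2L}$. So $\|\nu_m\|\ll_\eta e^{m_+}$ whenever $|m|\ge\frac\eta2\log X$. By Lemma~\ref{lem:P}(i) we may discard all ideals other than the square-free ones prime to $S$. This gives the dual of the asserted inequality. \qed

\section{Orthogonality in a set of newforms}\label{sec:orth}
We begin the proof of Theorem~\ref{A3}. It is trivial if $\#\FF<Q^{1/2}$. After passing to a subset we may therefore assume that $Q^{1/2}\le\#\FF\le Q^2$. We fix a constant $B$ that is large in terms of $A$, and then $\epsilon>0$ that is small in terms of $B$ and $\varepsilon$. We assume that $X$ is large and put
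$$\ell=\log X,\qquad y=\exp(\ell^{\epsilon}).$$
Exponents written $O(1)$ do not depend on $B$ or $\epsilon$. We write $\EE$ for the average over $\pi\in\FF$, and $\lambda_\pi(\nn)$ for the unitarily normalized Hecke eigenvalues.

For $\pi\in\FF$, either $\textup{Ad}\,\pi$ is cuspidal, or it is the sum of a non-trivial quadratic character unramified outside $S$ and a cuspidal representation of $\textup{GL}_2$. In both cases let $\pi'$ be its cuspidal constituent of degree at least two. By \cite{ramakrishnan}, $\textup{Ad}\,\pi$ determines $\pi$ up to twist, so $\pi\mapsto\pi'$ has bounded fibres. Let $\mathcal{G}$ be the set of all $\pi$ and all $\pi'$. Its elements are self-dual, tempered and unramified outside $S$, with analytic conductor $\ll Q^{O(1)}$.

For distinct $\Pi,\Pi'\in\mathcal{G}$ the function $L(s,\Pi\times\Pi')$ is entire. The series $\sum^\flat\lambda_\Pi(\uu)\lambda_{\Pi'}(\uu)|\uu|^{-s}$ equals this function times an Euler product that is bounded for $\re s\ge3/4$. Let $h\ge0$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The convexity bound gives
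$$\sumf\lambda_\Pi(\uu)\lambda_{\Pi'}(\uu)h(|\uu|/N)\ll N^{3/4}Q^{O(1)}.$$
We fix $\delta\le1/10$ so small that this is $\ll NQ^{-2}$ for $N\ge X^{1/2}$. Expanding the square then shows, for such $N$ and any $b_\Pi\in\mathbb{C}$, that
\begin{equation}\label{eq:RS}
\sumf_{|\uu|\le N}\Big|\sum_{\Pi\in\mathcal{G}}b_\Pi\lambda_\Pi(\uu)\Big|^2\ll\sum_{\Pi\in\mathcal{G}}|b_\Pi|^2\Big(N+\sumf_{|\uu|\le2N}\lambda_\Pi(\uu)^2\Big).
\end{equation}

\begin{lemma}\label{lem:primes}
Let $y\le x\le X^2$ and let $a(\qq)\in[-1,1]$. All but $O(Q^{1/4})$ of the $\Pi\in\mathcal{G}$ satisfy
$$\Big|\sumf_{q\le x}a(\qq)\lambda_\Pi(\qq)\Big|\le x\ell^{-B}.$$
\end{lemma}
\begin{proof}
Put $m=\lceil\ell/\log x\rceil\le\ell^{1-\epsilon}+1$ and $N=x^m\in[X,X^3]$. Let $p_j$ be the power sums of the numbers $a(\qq)\lambda_\Pi(\qq)$, and $e_m$ their $m$-th elementary symmetric function. For $j\ge2$ we have $|p_j|\le(3\sqrt x)^j$.

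Newton's formula writes $m!\,e_m$ as a signed sum over the permutations of $m$ letters, with a factor $p_j$ for each cycle of length $j$. At most $m^i$ permutations move exactly $i$ letters. So if $|p_1|>x\ell^{-B}$, then
$$|m!\,e_m-p_1^m|\le|p_1|^m\sum_{i\ge2}\big(3m\sqrt x/|p_1|\big)^i\le\tfrac12|p_1|^m,$$
and hence $|e_m|\ge NX^{-o(1)}$.

On the other hand, $e_m=\sum^\flat_{|\uu|\le N}c(\uu)\lambda_\Pi(\uu)$ with coefficients $|c(\uu)|\le1$ that do not depend on $\Pi$. The dual of \eqref{eq:RS} gives $\sum_\Pi|e_m|^2\ll N^2\ell^{O(1)}$. Thus there are at most $X^{o(1)}$ exceptions.
\end{proof}

\begin{prop}\label{prop:orth}
After removing at most half of $\FF$, the following hold uniformly for $\pi\in\FF$ and for complex weights $|b_\pi|\le1$.
\begin{itemize}
\item[(i)] $\sum^\flat_{q\le x}(\lambda_\pi(\qq)^2-1)\ll x\ell^{-B}$ for $y\le x\le X^2$.
\item[(ii)] $\sum^\flat_{q\le x}|\EE\,b_\pi\lambda_\pi(\qq)|^2\ll x\ell^{-B}$ for $y\le x\le X^2$.
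\item[(iii)] $\sum^\flat_{|\uu|\le N}|\EE\,b_\pi\lambda_\pi(\uu)|^2\ll N\ell^{3\epsilon}/\#\FF$ for $X^{1/2}\le N\le X^2/2$.
\end{itemize}
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:primes} to $\pi'$ with $a=1$, as $x$ runs through a geometric progression of ratio $1+\ell^{-B}$. Remove the $O(Q^{1/4}\ell^{B+1})$ forms that are exceptional for some such $x$. This gives (i). In the dihedral case we also use the prime number theorem for the finitely many quadratic characters involved.

For (ii), bound the sum by $2\sum^\flat|\EE\,b_\pi\lambda_\pi(\qq)|$. This equals $2\,\EE\,b_\pi\sum^\flat a(\qq)\lambda_\pi(\qq)$ for suitable $a(\qq)$ of modulus $1$. Apply the lemma to the real and imaginary parts of $a$.

Finally, (i) and the standard upper bound for sums of non-negative multiplicative functions give
$$\sumf_{|\uu|\le2N}\lambda_\pi(\uu)^2\ll\frac N{\log N}\exp\Big(\sumf_{q\le2N}\frac{\lambda_\pi(\qq)^2}{q}\Big)\ll N(\log y)^3.$$
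So (iii) follows from \eqref{eq:RS}.
\end{proof}

From now on $\FF$ denotes the reduced set.

\section{Averaging the central values}\label{sec:average}
For a function $f$ on $\XX$ put $\|f\|^2=X^{-1}\sum_\chi|f(\chi)|^2$. The local factors of $\pi\otimes\chi$ at $S$ do not depend on $\chi\in\XX$. We use them to define $\lambda_\pi$ on ideals supported in $S$. Then
$$L(s,\pi\otimes\chi)=\sum_\nn\lambda_\pi(\nn)\chi(\nn)|\nn|^{-s},$$
where $\lambda_\pi(\nn)$ is real and $|\lambda_\pi(\nn)|\le\tau(\nn)$. The conductor of $\pi\otimes\chi$ is $\mathfrak{c}'_\pi\dd_\chi^2$, where $\mathfrak{c}'_\pi$ is independent of $\chi$ and $|\mathfrak{c}'_\pi|\ll|\mathfrak{c}_\pi|$. With $D_F$ the discriminant of $F$, put
$$G_\pi(w)=e^{w^2}\big(D_F^2|\mathfrak{c}'_\pi|\big)^{w/2}\prod_\sigma\frac{\Gamma_{\mathbb{C}}(k_\sigma/2+w)}{\Gamma_{\mathbb{C}}(k_\sigma/2)}.$$
Then $G_\pi(c+it)\ll Q^{c_+}e^{-t^2}$ for $-1/2\le c\le10$, and $G_\pi'(0)$ is real and bounded below. The functional equation gives
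\begin{equation}\label{eq:AFE}
\tfrac12L^{(r)}(\tfrac12,\pi\otimes\chi)=\sum_\nn\frac{\lambda_\pi(\nn)\chi(\nn)}{|\nn|^{1/2}}\cdot\frac1{2\pi i}\int_{(c)}G_\pi(w)\Big(\frac{|\dd_\chi|}{|\nn|}\Big)^w\frac{dw}{w^{r+1}},
\end{equation}
where the integral is independent of $c>0$.

Let $J=\lfloor\ell^{1/2}\rfloor$ and $\rho=11/10$. Let $\mathcal{N}_1$ be the set of ideals with at most $J$ prime factors (with multiplicity), all of norm at most $y$. These ideals have norm at most $y^J\le X^{1/10}$. Let $\mathcal{N}_2$ be the set of square-full ideals, including $\oo_F$, whose prime factors have norm in $(y,X^2]$. Write \eqref{eq:AFE} as $M_\pi(\chi)+R_\pi(\chi)$, where $M_\pi$ collects the terms with $\nn\in\mathcal{N}_1\mathcal{N}_2$. Both parts are real.

In this section we factor ideals as $\nn=\uu\vv$, where $\uu$ is the product of the primes outside $S$ that divide $\nn$ exactly once. The cofactors $\vv$ satisfy
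\begin{equation}\label{eq:v}
\sum_\vv\frac{\tau(\vv)}{|\vv|}\ll1,\qquad\sum_{|\vv|\le X^2}\frac{\tau(\vv)\rho^{\Omega(\vv)}}{|\vv|^{1/2}}\ll\ell^4.
\end{equation}
Theorem~\ref{thm:sieve} and the triangle inequality give
\begin{equation}\label{eq:short}
\Big\|\sum_{|\nn|\le X^{1/2}}a(\nn)\chi(\nn)\Big\|\ll\ell\sum_\vv\Big(\sum_\uu|a(\uu\vv)|^2\Big)^{1/2}.
\end{equation}

\subsection{The remainder}
\begin{prop}\label{prop:R}
$\displaystyle\|\EE R_\pi\|^2\ll\frac Q{\#\FF}\,\ell^{3\epsilon}+\ell^{-B+O(1)}$.
\end{prop}
\begin{proof}
Taking $c=10$ shows that the terms with $|\nn|>X^{3/2}$ contribute $O(X^{-1})$. Split the rest of $\EE R_\pi$ into pieces $R(\vv,N)$ with $\vv$ fixed and $N\le|\uu|<eN$, where $N$ is a power of $e$. The set of $\uu$ in a piece depends on neither $\pi$ nor $\chi$.

Let $\mathcal{D}(N)$ be the large sieve constant for this range of $\uu$. Take the factor $\chi(\vv)|\dd_\chi|^w$ out of the sum, and absorb $G_\pi(w)\lambda_\pi(\vv)$ into weights $b_\pi$. For $0<c\le1$, Minkowski's inequality gives
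$$\|R(\vv,N)\|\ll c^{-2}\frac{\tau(\vv)}{|\vv|^{1/2}}\Big(\frac{XQ}{N|\vv|}\Big)^c\Big(\frac{\mathcal{D}(N)\,\Sigma}{XN}\Big)^{1/2},\qquad\Sigma=\sup_{|b_\pi|\le1}\sum_\uu|\EE\,b_\pi\lambda_\pi(\uu)|^2.$$

\emph{The range $N\ge X^{1+\delta/4}$.} Theorem~\ref{thm:sieve} gives $\mathcal{D}(N)\ll N$. By Proposition~\ref{prop:orth}(iii),
$$\|R(\vv,N)\|\ll c^{-2}\frac{\tau(\vv)}{|\vv|}\Big(\frac{XQ}{N|\vv|}\Big)^{c-1/2}\Big(\frac{Q\ell^{3\epsilon}}{\#\FF}\Big)^{1/2}.$$
Take $c=1/4$ if $N|\vv|\le XQ$, and $c=1$ otherwise. The sum over $N$ is then geometric, and the sum over $\vv$ converges. This gives the first term of the bound. In the other two ranges we take $c=1/\ell$.

\emph{The range $X^{1/2}\le N<X^{1+\delta/4}$.} By \eqref{eq:GL} we have $\mathcal{D}(N)\ll X^{1+\delta/3}$. Also $\Sigma\ll N\ell X^{-\delta/2}$ by Proposition~\ref{prop:orth}(iii). These pieces have total norm $\ll X^{-\delta/13}$.

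\emph{The range $N<X^{1/2}$.} Here $\mathcal{D}(N)\ll X$. Since $\uu\vv\notin\mathcal{N}_1\mathcal{N}_2$, either $\uu=\mm\qq$ with $q>y$, or $\Omega(\uu\vv)>J$. By Proposition~\ref{prop:orth}(ii) with weights $b_\pi\lambda_\pi(\mm)/\tau(\mm)$, ideals of the first kind contribute to $\Sigma$ at most a constant times
$$\sum_{|\mm|\le eN/y}\tau(\mm)^2\frac N{|\mm|}\,\ell^{-B}\ll N\ell^{4-B}.$$
Those of the second kind contribute at most
$$\sum_\uu\tau(\uu)^2\rho^{\Omega(\uu)+\Omega(\vv)-J}\ll N\ell^4\rho^{\Omega(\vv)-J}.$$
Summing over $N$ and $\vv$ with \eqref{eq:v} completes the proof.
\end{proof}

\subsection{The main term}
\begin{prop}\label{prop:M}
Put $\Theta=\ell^{\,r-2\epsilon^{1/3}}$ and $Y_\pi(\chi)=\max(0,\Theta-M_\pi(\chi))$. Then, uniformly for $\pi\in\FF$,
$$\sum_{\chi\in\XX}Y_\pi(\chi)\ll X\ell^{-B/2+O(1)}.$$
\end{prop}
\begin{proof}
Let $T(s)$ and $H(s)$ be the sums of $\lambda_\pi(\nn)\chi(\nn)|\nn|^{-s}$ over $\mathcal{N}_1$ and $\mathcal{N}_2$. Then
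$$M_\pi=\frac1{2\pi i}\int_{(1/\ell)}T(\tfrac12+w)H(\tfrac12+w)G_\pi(w)|\dd_\chi|^w\frac{dw}{w^{r+1}}.$$

\emph{Step 1: reduction to a short polynomial.} For $\re s\ge1/2$, \eqref{eq:short} and \eqref{eq:v} give $\|T(s)\|+\|T'(s)\|\ll\ell^{O(1)}$. Since $\dd_\chi$ has $O(\ell)$ prime factors,
$$\log H(s)=\sum_{y<q\le X^2}\frac{\lambda_\pi(\qq)^2-1}{q^{2s}}+O(y^{-1/2}).$$
This is $O(|s|\ell^{1-B})$ by Proposition~\ref{prop:orth}(i) and partial summation. Trivially $H(s)\ll\ell^3$. So $H(s)=1+O(|s|\ell^{4-B})$ throughout.

Replace $H$ by $1$ and move the contour to $\re w=-1/2$, where the integral is $O(X^{-1/3})$. We obtain $\|M_\pi-M^0\|\ll\ell^{-B+O(1)}$, where $M^0$ is the residue:
$$M^0=\begin{cases}T(\frac12)&\text{if }r=0,\\ T(\frac12)\big(\log|\dd_\chi|+G_\pi'(0)\big)+T'(\frac12)&\text{if }r=1.\end{cases}$$
As $\|M^0\|\ll\ell^{O(1)}$, the Cauchy--Schwarz inequality reduces us to showing that $M^0\ge\Theta$ for all but $O(X\ell^{-B})$ characters.

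\emph{Step 2: typical characters.} For $j=0,1$ put
$$D_j(\chi)=\sumf_{q\le y}\frac{\lambda_\pi(\qq)\chi(\qq)}{\sqrt q}\Big(\frac{\log q}{\log y}\Big)^j.$$
Call $\chi$ \emph{typical} if $|D_0(\chi)|$ and $|D_1(\chi)|$ are at most $\epsilon^{1/3}\log\ell$. Consider the finite Euler product
$$E(\xi,s)=\prod_{q\le y}\sum_{j\ge0}\xi^j\lambda_\pi(\qq^j)\chi(\qq)^jq^{-js}.$$
The polynomial $T(s)$ is its Taylor polynomial of degree $J$ in $\xi$, evaluated at $\xi=1$. For $|\xi|\le\rho<\sqrt2$ and $s=1/2$ we have
$$\log E=\xi D_0+O(\epsilon\log\ell),\qquad\partial_s\log E=-\xi D_1\log y+O(\log y),$$
with constants depending only on $F$ and $S$.

Let $\chi$ be typical. Cauchy's estimate on $|\xi|=\rho$ shows that $T(\frac12)$ and $T'(\frac12)$ differ from $E(1,\frac12)$ and $\partial_sE(1,\frac12)$ by $O(\rho^{-J}\ell^2)$. The number $E(1,\frac12)$ is positive and at least $\ell^{-\epsilon^{1/3}-O(\epsilon)}$. Moreover $\partial_s\log E(1,\frac12)=o(\ell)$. Hence $M^0\ge\Theta$.

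\emph{Step 3: few characters are atypical.} Write $D_j=\sum a_\qq\chi(\qq)$. Then $\sum a_\qq^2\le V:=5\epsilon\log\ell$. Let $m=\lceil\epsilon^{-1/4}\log\ell\rceil$, so that $y^m\le X^{1/2}$. Expand $D_j^m$ by the multinomial theorem and apply \eqref{eq:short}. For every $z>0$ this gives
$$\|D_j^m\|\ll\ell\,m!\,z^{-m}\prod_\qq(1+z^2a_\qq^2)^{1/2}\big(e^{z|a_\qq|}-z|a_\qq|\big)\le\ell\,m!\,z^{-m}e^{2z^2V}.$$
With $z=\sqrt{m/V}$ the right side is at most $\ell\,(e^2\sqrt{mV})^m$. The ratio of $e^2\sqrt{mV}$ to $\epsilon^{1/3}\log\ell$ is $O(\epsilon^{1/24})$, hence at most $1/e$. By Markov's inequality, the number of atypical characters is
$$\ll X\ell^2e^{-2m}\le X\ell^{2-2\epsilon^{-1/4}}\le X\ell^{-B}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A3}]
If $L^{(r)}(\frac12,\pi\otimes\chi)=0$ for all $\pi\in\FF$, then
$$0=\EE M_\pi(\chi)+\EE R_\pi(\chi)\ge\Theta-\EE Y_\pi(\chi)-|\EE R_\pi(\chi)|.$$
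So one of $\EE Y_\pi(\chi)$ and $|\EE R_\pi(\chi)|$ is at least $\Theta/2$. By Propositions~\ref{prop:R} and \ref{prop:M}, the number of such $\chi$ is
$$\ll X\Big(\frac Q{\#\FF}\,\ell^{\,3\epsilon+4\epsilon^{1/3}-2r}+\ell^{-B/2+O(1)}\Big).$$
The theorem follows from the choice of $B$ and $\epsilon$.
\end{proof}

\section{Greenberg's conjecture}\label{sec:greenberg}
\begin{proof}[Proof of Theorem~\ref{A1}]
Enlarge $S$ so that it contains the primes dividing $p$ and the tame level. Then $r(\chi)$ depends only on the type of $\chi$. For each type with $r(\chi)=r$, apply Theorem~\ref{A3} to the set $\FF$ of members with $Q(\pi)\le X^\delta$. Lemma~\ref{lem:count} gives $Q/\#\FF\ll(\log X)^{-(d+g-1)}$. Summing over the types and over dyadic ranges of $|\dd_\chi|$ proves (i). For (ii), use only the members of weight $k$, for which $Q/\#\FF\ll(\log X)^{-(g-1)}$.
\end{proof}

To pass to Selmer groups we use the following standard specialization argument. Let $V_x$ be the self-dual $p$-adic Galois representation attached to $\pi_x\otimes\chi$.

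\begin{lemma}\label{lem:control}
Let $\pi_x$ be a member, and suppose that the Bloch--Kato Selmer group $H^1_f(F,V_x)$ has dimension $r\in\{0,1\}$. Then $\tilde H^1_f(F,\TT\otimes\chi)$ has rank $r$ over $\RR$.
\end{lemma}
\begin{proof}
By Hida theory the localization $\RR_x$ is regular, and $\TT_x$ and its ordinary filtrations are free over it. By purity, $V_x$ has no local cohomology at finite places $v\nmid p$. Since $\psi_v^2\neq1$, the graded pieces of $V_x$ at $v\mid p$ are neither trivial nor cyclotomic. So $\tilde H^1_f(F,V_x)=H^1_f(F,V_x)$.

The Selmer complex of $\TT_x\otimes\chi$ is thus perfect and self-dual \cite[\S6]{nek}. Its fibre at $x$ has cohomology only in degrees $1$ and $2$, both of dimension $r$. It is therefore represented by $[\RR_x^r\xrightarrow{a}\RR_x^r]$, which settles the case $r=0$.

Suppose that $r=1$ and $a\neq0$. Localize at a height one prime containing the non-unit $a$. Then $H^2$ is a non-zero cyclic torsion module over a discrete valuation ring. It carries Nekov\'a\v{r}'s non-degenerate alternating Cassels--Tate pairing \cite[\S10.2]{nek}, which is impossible. So $a=0$ and the rank is $1$.
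\end{proof}

\begin{proof}[Proof of Theorem~\ref{A2}]
We use the theorem of Gross--Zagier--Kolyvagin over totally real fields, which follows from \cite{yzz}, \cite{nekES} and \cite{fh}. It concerns a newform of parallel weight two such that either $d$ is odd or the newform is square-integrable at some finite place. If its $L$-function has central order $r\le1$, then its Bloch--Kato Selmer group has dimension $r$.

Under \textbf{H.Sh}, this applies to $\pi\otimes\chi$ for the member $\pi$ of parallel weight two given by Theorem~\ref{A1}(ii). Lemma~\ref{lem:control} then proves the first assertion.

If $F=\QQ$, Kato \cite[Theorem 14.2]{kato} shows that a non-zero central value forces the Bloch--Kato Selmer group to vanish in every even weight. So for $r=0$ we may use Theorem~\ref{A1}(i) instead, which proves the second assertion.
\end{proof}

\end{document}
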